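\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
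\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pr}{pr}

\title{Window categories for the simple flops of Grassmannian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

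\begin{abstract}
The two sides of the local simple flop of type $A^G_{2r-2}$ are the GIT quotients of a representation of $\GL(r)$ which is not quasi-symmetric. For $r=3$, Donovan, Hara, Kapustka and Rampazzo found four magic windows serving both sides at once. We construct windows serving both sides for every $r\ge2$, and show that the resulting equivalences differ by spherical twists. We also classify the magic windows. Up to line bundle twists there is one for $r=2$, there are exactly four for $r=3$, and there is none for $r\ge4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_+\dashrightarrow X_-$ be a flop of smooth varieties, with flopping contractions $f_\pm$. A conjecture of Bondal and Orlov \cite{BO}, in the form given in \cite[Conjecture 1.1]{DHKR}, predicts an equivalence $\Phi\colon\cD(X_+)\to\cD(X_-)$ of bounded derived categories with $R(f_+)_*\simeq R(f_-)_*\circ\Phi$.

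If the two sides are GIT quotients of a representation $W$ of a reductive group $G$, one can ask for more. Both are then open substacks $\iota_\pm\colon X_\pm\hookrightarrow\cX=[W/G]$, and one would like to realise both derived categories as a single subcategory of $\cD(\cX)$.

\begin{defi}
A \emph{window} is a thick subcategory $\cW\subset\cD(\cX)$ such that \emph{both} functors $\iota_\pm^*\colon\cW\to\cD(X_\pm)$ are equivalences. It is \emph{magic} if it is generated by vector bundles associated with irreducible representations of $G$.
\end{defi}

The theory of \cite{HL,BFK}, which extends \cite{Seg}, gives a subcategory for each side separately. For a non-abelian wall-crossing these need not agree, and an abstract equivalence between the two sides does not by itself supply a window. Magic windows exist for generic quotients of quasi-symmetric representations \cite{HLSam,SVdB}, but the representations below are not of this kind.

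\subsection{Simple flops of type $A^G_{2r-2}$}
Fix $r\ge2$ and put $n=2r-1$, $V=\C^n$ and $S=\C^r$. Consider
\[
W=\Hom(S,V)\oplus\Hom(S,(\det S)^{\otimes2}),\qquad \cX=[W/\GL(S)],\qquad R=\C[W]^{\GL(S)}.
\]
Writing points of $W$ as $(B,\omega)$, the two GIT quotients are (see \cite[\S4]{FKMR})
\begin{align*}
X_+&=\{\ker B=0\}/\GL(S)\simeq\Tot_{\Gr(r,V)}(\cU^\vee(-2)),\\
X_-&=\{\omega\ne0,\ \ker B\cap\ker\omega=0\}/\GL(S)\simeq\Tot_{\Gr(r-1,V)}(\cQ(-2)).
\end{align*}
They are small resolutions $f_\pm\colon X_\pm\to\Spec R$ of dimension $r^2$ with trivial canonical bundle. They form the local model of the simple flop of type $A^G_{2r-2}$ in Kanemitsu's list \cite{Kan}.

The case $r=2$ is the Mukai flop of $T^*\mathbb P^2$. For $r=3$, Morimura \cite{Mor} obtained a derived equivalence by mutations. Donovan, Hara, Kapustka and Rampazzo \cite[Theorems 1.2 and 6.4]{DHKR} then found four magic windows, and hence equivalences compatible with $R(f_\pm)_*$. They also pointed out the difficulty of extending their construction to $r\ge4$. The related flips attached to $\Fl(1,2;n)$ are studied in \cite{LX,FKMR}.

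Our first result gives windows for the whole series.

\begin{thm}\label{thm:main}
For every $r\ge2$ there are windows $\cW^a\subset\cD(\cX)$, indexed by $a\in\mathbb R$, with $\cW^{a+r}=\cW^a\otimes\det S^\vee$. The associated $R$-linear equivalences $\Phi_a\colon\cD(X_+)\to\cD(X_-)$ have the following properties.
\begin{enumerate}
\item Some $\cW^a$ contains $\cO_\cX$. For this $a$ one has $R(f_+)_*\simeq R(f_-)_*\circ\Phi_a$.
\item For $a<b$, let $\cS\subset\thick(\cW^a,\cW^b)$ consist of the objects which vanish on $X_-$. Then $\iota_+^*\colon\cS\to\cD(X_+)$ is a spherical functor, with twist $\Phi_a^{-1}\Phi_b$.
\item For $b=a+r$, the objects of $\iota_+^*\cS$ span a subgroup of rank at most $\frac1{2r}\binom{2r}{r}$ in the Grothendieck group of sheaves supported on the zero section.
\end{enumerate}
\end{thm}

The second result determines exactly how far the method of \cite{DHKR} reaches.

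\begin{thm}\label{thm:magic}
Up to twisting by powers of $\det S$, the number of magic windows in $\cD(\cX)$ is one for $r=2$, four for $r=3$, and zero for $r\ge4$. For $r\ge4$, no vector bundle on $\cX$ restricts to a tilting bundle on both $X_+$ and $X_-$.
\end{thm}

Thus the list in \cite{DHKR} is complete, and for $r\ge4$ the windows of Theorem \ref{thm:main} cannot be generated by vector bundles.

\begin{rem}
For $r=3$, physics predicts four fundamental windows and three conifold points in the stringy K\"ahler moduli space \cite[Remarks 1.4 and 1.5]{DHKR}; see \cite{EHKR} for the underlying theory. Theorem \ref{thm:magic} confirms the first number, and the bound in Theorem \ref{thm:main}(3) is the second. We do not identify the $\Phi_a$ with paths in that moduli space. Nor do we decide whether, for $r\ge4$, the varieties $X_\pm$ have matching tilting bundles which do not come from a bundle on $\cX$.
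\end{rem}

\subsection{Strategy}
The flop is also a variation of $\Gm$-quotients of the cone over $\Gr(r,2r)$, a point of view taken from \cite{ORSW}. We first build the windows on the blow-up of the vertex of this cone, and then lift them to $\cX$.

We decompose the derived category of $\Gr(r,2r)$ according to the arguments of sums of $2r$-th roots of unity. This is the pattern predicted by Kuznetsov and Smirnov \cite{KS}; Fonarev \cite{Fon} constructed other Lefschetz decompositions of Grassmannians. As in Kuznetsov's theory of categorical resolutions \cite{Kuz}, the decomposition defines a subcategory on the blow-up. Inside it, duality turns full faithfulness for $X_-$ into full faithfulness for $X_+$. That use of duality is due to Yeung \cite{Yeu1,Yeu2}.

The obstacle in Yeung's approach is that weight truncation on a singular cone need not preserve perfect complexes. We overcome it with a truncation whose boundary follows a sine curve. The amplitude of the curve is chosen so that the truncation exists in the bounded category (Proposition \ref{prop:approx}) and respects the decomposition (Proposition \ref{prop:key}).

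\subsection*{Structure of the paper}
\S\ref{sec:exc} develops tools for Kapranov's collection, and \S\ref{sec:geom} introduces the stacks we use. \S\ref{sec:constr} contains the main construction, and \S\ref{sec:concl} deduces Theorem \ref{thm:main}. Theorem \ref{thm:magic} is proved in \S\ref{sec:magic}, independently of \S\S\ref{sec:constr}--\ref{sec:concl}.

\begin{NaC}
The ground field is $\C$, and from now on all functors are derived.
\begin{itemize}
\item $\cD(-)=\mathrm D^{\mathrm b}(\operatorname{coh}-)$. ``Generated'' refers to thick closure, written $\thick$. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ one has $\RHom(\cB,\cA)=0$.
\item $\cU$ and $\cQ$ are the universal subbundle and quotient bundle on a Grassmannian.
\item A $j$-element set $\mu\subset\Z$ is written $\mu_1>\dots>\mu_j$. For a function $f$ we put $f(\mu)=\sum_{x\in\mu}f(x)$.
\item Intervals are sets of integers, except in the notation $\cP(\tau_1,\tau_2)$ of \S\ref{sec:angle} and its variants.
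\item The sign $\otimes$ is often omitted before a line bundle.
\end{itemize}
\end{NaC}

\section{Exceptional collections}\label{sec:exc}

\subsection{Kapranov's bundles}
Let $0\le j<m$. For a $j$-element set $\mu\subset\Z$, define a bundle on $\Gr(j,m)$ by
\[
P_\mu=\mathbb S^{(\mu_1-j+1,\ \mu_2-j+2,\ \dots,\ \mu_j)}\,\cU^\vee .
\]
Thus $P_{\mu+1}=P_\mu(1)$. If $I$ is an interval of $m$ integers, the $P_\mu$ with $\mu\subset I$ form a full strong exceptional collection \cite{Kap}.

\begin{lem}\label{lem:ext}
One has $\Ext^d(P_\nu,P_\mu)\neq0$ if and only if $d=i(m-j)$ for some $0\le i\le j$ such that
\[
\nu_{a+i}\le\mu_a\quad(1\le a\le j-i),\qquad \nu_a\ge\mu_{j-i+a}+m\quad(1\le a\le i).
\]
\end{lem}

\begin{proof}
By Bott's theorem, $H^d(\mathbb S^\kappa\cU^\vee)\ne0$ exactly when $d=i(m-j)$ with $\kappa_{j-i}\ge-i$ and $\kappa_{j-i+1}\le j-i-m$. If $\mathbb S^\kappa\cU^\vee$ occurs in $P_\nu^\vee\otimes P_\mu$, then Weyl's inequalities for tensor products \cite{Ful} give
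\begin{equation}\label{eq:weyl}
\kappa_{j-i}\le\mu_a-\nu_{a+i}-i,\qquad \kappa_{j-i+1}\ge\mu_{j-i+a}-\nu_a+j-i
\end{equation}
in the stated ranges of $a$. This proves necessity. Conversely, by the PRV theorem \cite{Kum}, the dominant rearrangement of the $j$ right-hand sides in \eqref{eq:weyl} does occur as some $\kappa$.
\end{proof}

Let $\beta\subset\Z$ have $k$ elements, with $j+k<m$, and let $p_1,p_2$ be the projections of $\Fl(j,j+k;m)$. For $A\in\cD(\Gr(j,m))$ put
\[
A\wedge P_\beta=p_{2*}\Bigl(p_1^*A(-k)\otimes\mathbb S^{(\beta_1-k+1,\dots,\beta_k)}(\cU_{j+k}/\cU_j)^\vee\Bigr).
\]
The relative form of Bott's theorem gives, up to shift,
\[
P_\alpha\wedge P_\beta\simeq P_{\alpha\cup\beta},\qquad (A\wedge P_\alpha)\wedge P_\beta\simeq A\wedge P_{\alpha\cup\beta}
\]
if $\alpha\cap\beta=\emptyset$. Otherwise both left-hand sides vanish.

\begin{rem}\label{rem:ends}
Let $f$ be a function on $[c,c+m]$ which attains its minimum at both ends. Then $\thick(P_\mu:\mu\subset[c,c+m],\ f(\mu)\ge a)$ is unchanged if either end of the interval is dropped. Indeed, $P_{\{c\}}$ is generated by the $P_{\{x\}}$ with $c<x\le c+m$, and we can apply $-\wedge P_{\mu\setminus\{c\}}$. The other end is symmetric.
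\end{rem}

\subsection{Leading terms}
A \emph{nest} is an enumeration $c_1,\dots,c_m$ of an interval $I\subset\Z$ whose initial segments are all intervals. It gives a total order on $\Z/m$. For $j$-element subsets of $\Z/m$, write $\nu\preceq\mu$ if there is a bijection $\nu\to\mu$ under which every element precedes or equals its image. An \emph{ideal} is a downward closed set for $\preceq$.

Either of $[c_1,c_1+m-1]$ and $[c_1+1,c_1+m]$ is called an \emph{opposite interval} $I'$. We identify subsets $\mu\subset\Z/m$ with subsets of $I$, and write $\mu'$ for the corresponding subset of $I'$. An object \emph{has leading term $\mu$} if it lies in $\thick(P_\nu:\nu\preceq\mu)$ but not in $\thick(P_\nu:\nu\prec\mu)$.

\begin{lem}\label{lem:nest}
Let $\cI$ be an ideal and put $\cD_\cI=\thick(P_\mu:\mu\in\cI)$.
\begin{enumerate}
\item $\cD(\Gr(j,m))=\langle\cD_\cI,\ \thick(P_{\nu'}:\nu\notin\cI)\rangle$. In particular, $\cD_\cI$ does not depend on which of the two possible last terms $c_m$ is used.
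\item If $F_\mu$ has leading term $\mu$ for each $\mu\in\cI$, then the $F_\mu$ generate $\cD_\cI$.
\item If $A$ has leading term $\alpha$, and $\beta\subset I$ is disjoint from $\alpha$, then $A\wedge P_\beta$ has leading term $\alpha\cup\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mu$ is maximal in an ideal $\mathcal J$, then $\cD_{\mathcal J}/\cD_{\mathcal J\setminus\{\mu\}}$ is generated by one exceptional object, the image of $P_\mu$. Every nonzero object of this quotient generates it. This gives (2) by induction. It also gives (3), since $\kappa\prec\alpha$ implies $\kappa\cup\beta\prec\alpha\cup\beta$ for $\kappa$ disjoint from $\beta$.

For (1), let $x=c_k$ and $\{c_1,\dots,c_k\}=[u,v]$. If $y\in I'$ comes after $x$ in the order, then $v<y<u+m$, so $0<y-x<m$. Lemma \ref{lem:ext} therefore shows that $\RHom(P_{\nu'},P_\mu)\ne0$ implies $\nu\preceq\mu$. It also shows that $\RHom(P_{\mu'},P_\mu)\ne0$, because $\mu'$ is obtained by adding $m$ to some of the lowest elements of $\mu$.

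Hence $\cD_\cI$ is right orthogonal to the $P_{\nu'}$ with $\nu\notin\cI$. Conversely, let $F$ be right orthogonal to them, and take a minimal ideal $\mathcal J\supset\cI$ with $F\in\cD_{\mathcal J}$. If $\mu\in\mathcal J\setminus\cI$ is maximal, then $\RHom(P_{\mu'},F)=0$ forces $F$ to vanish in the quotient above, a contradiction. So $\mathcal J=\cI$. Since the $P_{\nu'}$ form an exceptional collection, (1) follows.
\end{proof}

For an interval $K$ of $m$ integers and $\alpha\subset K$, let $T^K_\alpha$ be the object of the dual exceptional collection. Thus, for $\kappa\subset K$, the complex $\RHom(P_\kappa,T^K_\alpha)$ is $\C$ if $\kappa=\alpha$ and zero otherwise.

\begin{lem}\label{lem:dual}
Let $I'$ be an opposite interval of a nest. Suppose that $\alpha\subset K\cap I'$, and that every element of $I'\setminus K$ precedes every element of $\alpha$. Then $T^K_\alpha$ has leading term $\alpha$.
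\end{lem}

\begin{proof}
Write $P_{\nu'}$ as a shift of $P_{\nu'\setminus K}\wedge P_{\nu'\cap K}$, and expand the first factor in the collection for $K$. This shows that $P_{\nu'}$ is generated by the $P_\kappa$ with $\nu'\cap K\subset\kappa\subset K$. So $\RHom(P_{\nu'},T^K_\alpha)\neq0$ implies $\nu'\cap K\subset\alpha$, and hence $\nu\preceq\alpha$. For $\nu'=\alpha$ this complex is nonzero. Now apply Lemma \ref{lem:nest}(1).
\end{proof}

The objects $T^K_\alpha\wedge P_\beta$ used below resemble those of Kuznetsov and Polishchuk \cite{KP}. Their advantage is that they have the same leading term for several nests at once.

Remark \ref{rem:ends} and the last two lemmas also hold equivariantly for a linear action of $\Gm$. The proofs are the same, provided that subcategories are closed under twisting by characters and $\RHom$ is summed over all such twists.

\section{Geometry of the flop}\label{sec:geom}

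\subsection{The stacks}
Let $t$ be the tautological character of $\Gm$, and put $\widehat V=V\oplus t^{-2}$. Define
\[
\fH=[\Hom(S,\widehat V)/\GL(S)\times\Gm]\ \supset\ \fZ=[\Gr(r,\widehat V)/\Gm],\qquad \cL=\det S^\vee\otimes t^{-1}.
\]
Let $\widetilde\cX=\Tot_\fH(\cL^{-1})$, with open substack $\fB=\Tot_\fZ(\cL^{-1})$. Write $\pi$ for the projections and $i$ for the zero sections. The complement of the zero section in $\widetilde\cX$ is $\cX$, on which $t=\det S^\vee$.

The fixed locus of $\Gm$ on $\Gr(r,\widehat V)$ has components $\G_+=\Gr(r,V)$ and $\G_-\simeq\Gr(r-1,V)$. The weight of $\cL$ on $\G_\pm$ is $\mp1$. The map $U\mapsto U\cap V$ exhibits $\fZ\setminus\G_+$ as the total space of $\cQ t^2$ over $[\G_-/\Gm]$. Finally,
\[
\cY:=\fB\setminus\fZ=X_+\cup X_-,\qquad X_\pm=\cY\setminus\pi^{-1}(\G_\mp).
\]
We also write $\G_\pm$ for the zero section $\cY\cap\pi^{-1}(\G_\pm)$ of $X_\pm$.

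The equivariant canonical bundles of $\Gr(r,\widehat V)$ and of the total space are $\cL^{-2r}$ and $\omega=\cO((2r-1)\fZ)$. For $F\in\cD(\fZ)$ and $G\in\cD(\fB)$ we have a triangle and an isomorphism
\begin{equation}\label{eq:div}
\pi^*(F\cL)\to\pi^*F\to i_*F,\qquad \RHom(i_*F,G)\simeq\RHom(F\cL,i^*G)[-1].
\end{equation}

\subsection{Kempf--Ness strata}
The complement of $X_-$ in $\fB$ has two Kempf--Ness strata. The first is $\Sigma=\pi^{-1}(\G_+)$, with conormal bundle $\cU t^2$. The second is $\fZ\setminus\G_+$, with conormal bundle $\cL$. Their centres are $\G_+$ and $\G_-$, where the determinants of these conormal bundles have weights $2r$ and $1$. We use the following case of \cite[Theorems 2.10 and 3.29]{HL}.

\begin{lem}\label{lem:HL}
Let $B,G\in\cD(\fB)$. If the weights of $B^\vee\otimes G$ are less than $2r$ on $\G_+$ and less than $1$ on $\G_-$, then $\RHom_\fB(B,G)\simeq\RHom_{X_-}(B,G)$. Every object of $\cD(X_-)$ extends to an object of $\cD(\fB)$ whose weights on $\G_\pm$ lie below any given bound. The same statements hold for $\fZ\setminus\G_+\subset\fZ$, with conditions on $\G_+$ only.
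\end{lem}

\section{Construction of the windows}\label{sec:constr}

\subsection{Decomposition by angle}\label{sec:angle}
In this subsection, subcategories of $\cD(\fZ)$ are closed under twisting by $t^{\pm1}$. For $\sigma\in\mathbb R$ put
\[
h_\sigma(x)=\cos\frac{\pi(x-\sigma)}r,\qquad 
\cH_\sigma^{\ge a}=\thick\bigl(P_\mu:\mu\subset[\sigma-r,\sigma+r],\ h_\sigma(\mu)\ge a\bigr),
\]
and define $\cH_\sigma^{>a}$ similarly. A \emph{$\sigma$-nest} lists $2r$ consecutive integers of $[\sigma-r,\sigma+r]$ by increasing distance from $\sigma$. Both $(\sigma,\sigma+2r]$ and $[\sigma,\sigma+2r)$ are opposite intervals for it. Since $h_{\sigma+r}=-h_\sigma$, Remark \ref{rem:ends} and Lemma \ref{lem:nest}(1) give
\begin{equation}\label{eq:half}
\cD(\fZ)=\langle\cH_\sigma^{>0},\cH_{\sigma+r}^{\ge0}\rangle=\langle\cH_\sigma^{\ge0},\cH_{\sigma+r}^{>0}\rangle .
\end{equation}

Represent an $r$-element set $\mu\subset\Z/2r$ as $\alpha\sqcup\beta$, with $\alpha\subset(\sigma+r,\sigma+\frac{3r}2)$ and $\beta\subset[\sigma-\frac r2,\sigma+r]$. Define
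\[
F^\sigma_\mu=T_\alpha^{K}\wedge P_\beta,\qquad K=(\sigma,\sigma+2r].
\]

\begin{lem}\label{lem:quadrant}
If $\sigma\le\sigma'\le\sigma+\frac r2$, then $F^\sigma_\mu$ has leading term $\mu$ for every $\sigma'$-nest.
\end{lem}

\begin{proof}
Take $I'=K$ if $\sigma'=\sigma$, and $I'=[\sigma',\sigma'+2r)$ otherwise. Modulo $2r$, the points of $I'\setminus K$ are at distance less than $r/2$ from $\sigma'$, and those of $\alpha$ are at distance greater than $r/2$. So Lemma \ref{lem:dual} applies. The set $\beta$ lies in $[\sigma'-r,\sigma'+r]$ and does not contain both of $\sigma'\pm r$. We conclude by Lemma \ref{lem:nest}(3), after changing the last term of the nest if necessary.
\end{proof}

For $\tau\in\mathbb R$ put
\[
\cP(\tau)=\bigcap_{|\sigma-\tau|<r/2}\cH_\sigma^{>0}.
\]
Write $\cP(\tau_1,\tau_2)$, $\cP[\tau_1,\tau_2)$, and so on, for the subcategory generated by the $\cP(\tau)$ with $\tau$ in the given real interval. Clearly $\cP(\tau)\cL=\cP(\tau+1)$.

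\begin{prop}\label{prop:slice}
One has $\RHom(\cP(\tau),\cP(\tau'))=0$ for $0<\tau-\tau'<2r$, and $\cH^{>0}_\sigma=\cP(\sigma-\frac r2,\sigma+\frac r2)$.
\end{prop}

\begin{proof}
The vanishing is \eqref{eq:half} with $\sigma=(\tau+\tau'-r)/2$.

Let $\mu$ be such that the sinusoid $\sigma\mapsto h_\sigma(\mu)$ has a positive maximum $\rho$, attained at $\tau$. By Lemmas \ref{lem:nest}(2) and \ref{lem:quadrant}, the category $\cH_\tau^{\ge\rho}$ is generated by two families, both indexed by sets $\nu$ with $h_\tau(\nu)\ge\rho$:
\[
F_\nu^{\tau-r/2}\ \text{ with }h_{\tau+r/2}(\nu)\le0,\qquad\qquad F_\nu^\tau\ \text{ with }h_{\tau+r/2}(\nu)>0 .
\]
These lie in the two components of $\langle\cH^{\ge0}_{\tau-r/2},\cH^{>0}_{\tau+r/2}\rangle$. So there is a triangle $F'\to F^\tau_\mu\to Q$, with $Q$ generated by the first family and $F'$ by the second. Now
\[
h_\sigma=\cos\tfrac{\pi(\sigma-\tau)}r\,h_\tau+\sin\tfrac{\pi(\sigma-\tau)}r\,h_{\tau+r/2}.
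\]
Together with Lemma \ref{lem:quadrant}, this gives $Q\in\cH_\sigma^{>0}$ for $\tau-\frac r2<\sigma\le\tau$, and $F'\in\cH_\sigma^{>h_\sigma(\mu)}$ for $\tau<\sigma<\tau+\frac r2$. Hence $Q\in\cP(\tau)$. For $\sigma$ in the second range, $Q$ agrees modulo $\cH_\sigma^{>h_\sigma(\mu)}$ with an object of leading term $\mu$. Decomposing $F_\mu^{\tau-r/2}$ along $\langle\cH^{>0}_{\tau-r/2},\cH^{\ge0}_{\tau+r/2}\rangle$ gives in the same way an object of $\cP(\tau)$ with this property for $\tau-\frac r2<\sigma<\tau$.

Suppose that $\sigma$ is none of these maximum points $\tau$. Descending induction on $a>0$ then shows that $\cH_\sigma^{\ge a}$ is generated by the objects just constructed, one for each $\mu$ with $h_\sigma(\mu)\ge a$. For arbitrary $\sigma$, we have $\cH_\sigma^{>0}=\cH_{\sigma'}^{\ge a}$ for a small $a>0$ and a generic $\sigma'$ close to $\sigma$, with the same sets $\mu$. Their maximum points satisfy $|\tau-\sigma|<r/2$, which proves the claim.
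\end{proof}

Put $\cN^+=\cP(0,r)$, $\cN^-=\cP(-r,0)$ and $\oN^\pm=\cH^{\ge0}_{\pm r/2}$. Then \eqref{eq:half} reads
\begin{equation}\label{eq:N}
\cD(\fZ)=\langle\cN^-,\oN^+\rangle=\langle\oN^-,\cN^+\rangle .
\end{equation}

\subsection{The truncation}
Put $q=\lfloor r/2\rfloor$ and $\gamma=n/\sin(\pi q/r)$. Define $\psi\colon\Z\to\mathbb R$ by
\[
\psi(0)=0,\qquad \psi(x+1)-\psi(x)=1-\gamma\sin(\pi x/r).
\]
These increments are positive for $-r\le x\le0$ and negative for $0<x<r$. By the choice of $\gamma$ they are at most $2r$, with equality at $x=-q$. Since $\psi(x+2r)=\psi(x)+2r$, it follows that $\psi(1-q)=\psi(1-q+n)$.

Let $\varphi$ be the $n$-periodic function which equals $\psi$ on $[1-q,1-q+n]$. It increases on $[1-r,1]$ and decreases on $[1,r]$. Its increments are at most $2r$, and $\varphi(-q)\ge\psi(-q)$.

For $0\le j\le r$, let $e\colon\Gr(j,V)\to\Gr(j,\widehat V)$ be the inclusion, and write $E(A,\beta)=e_*A\wedge P_\beta$.

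\begin{defi}
For $a\in\mathbb R$, put
\begin{align*}
\cC_j^a&=\thick\bigl(P_\nu t^k:\nu\subset[1-r,r],\ \varphi(\nu)+rk\ge a\bigr)\subset\cD([\Gr(j,V)/\Gm]),\\
\cB^a&=\thick\bigl(E(A,\beta):\beta\subset[-q,q+1],\ |\beta|\le r,\ A\in\cC^{a-\psi(\beta)}_{r-|\beta|}\bigr)\subset\cD(\fZ),\\
\tB^a&=\thick(\pi^*\cB^a)\subset\cD(\fB).
\end{align*}
\end{defi}

By Remark \ref{rem:ends}, either end of $[1-r,r]$ may be dropped. Note that $\cB^{a+r}=\cB^at\subset\cB^a$. The weights on $\G_\pm$ of the objects of $\cB^a$ have a common lower bound.

On the flags $\cU_j\subset\cU_{j+1}\subset\widehat V$ with $\cU_j\subset V$, the divisor $\{\cU_{j+1}\subset V\}$ has ideal sheaf $(\cU_{j+1}/\cU_j)t^2$. Hence, up to shifts of its terms, there is a triangle
\begin{equation}\label{eq:kos}
E(At^2,\beta\cup\{x-1\})\to E(A,\beta\cup\{x\})\to E(A\wedge P_{\{x\}},\beta),
\end{equation}
in which a term with a repeated element is zero.

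\begin{lem}\label{lem:gen}
\begin{enumerate}
\item $\cC_j^a$ is preserved by tensoring with $t$, with $\cU t^2$ and with $\cQ t^2$.
\item In the definition of $\cB^a$, the interval $[-q,q+1]$ may be replaced by any one of $[-q,q]$, $\{-q\}$ and $[1-q,q+1]$.
\item $e_*\cC_r^a\subset\cB^a$ and $e^*\cB^a\subset\cC_r^a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The claim for $t$ is clear. For $\nu\subset[2-r,r]$, each summand of $P_\nu\otimes\cU$ is obtained by lowering one element of $\nu$ by one, and this lowers $\varphi(\nu)$ by at most $2r$. The claim for $\cQ t^2$ follows from the tautological sequence.

(2) Let $1-q\le x\le q+1$. Then $\varphi(x)=\psi(x)\le\psi(x-1)+2r$. So if the middle term of \eqref{eq:kos} is one of the defining generators, the other two terms are generators or zero. This lets us remove the largest element of the interval, repeatedly. For $x=1-q$ the inequality is an equality, so we can instead solve for the first term and remove $-q$.

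(3) The first inclusion is the case $\beta=\emptyset$ of the definition. By base change, $e^*E(A,\beta)=(e^*e_*A)\wedge P_\beta$. For $A=P_\nu t^k$, the Koszul complex shows that $e^*e_*A$ is generated by the $A\otimes\wedge^l(\cU t^2)$. Now use (1) and the inequality $\varphi\ge\psi$ on $[-q,q+1]$.
\end{proof}

\begin{prop}\label{prop:approx}
Every $G\in\cD(\fB)$ fits in a triangle $B\to G\to C$, with $B\in\tB^a$, $\RHom(\tB^a,C)=0$ and $C|_{X_-}=0$.
\end{prop}

\begin{proof}
The objects $G$ with this property form a thick subcategory $\cE$.

First consider the stratum $\Sigma$. For $A,A'\in\cD(\G_+)$, the complex $\RHom_\Sigma(\pi^*At^k,\pi^*A't^{k'})$ is $\RHom(A,A'(k'-k))$ if $k'\ge k$, and zero otherwise. So the $\pi^*P_\nu t^k$ with $\nu\subset[1-r,r-1]$ and $k\in\Z$ form a full exceptional collection of $\cD(\Sigma)$, ordered first by $k$. The category $\thick(\pi^*\cC_r^a)$ is generated by all members with $k$ above some bound, together with finitely many others. It is therefore right admissible. By Lemma \ref{lem:gen}(3), the corresponding triangles push forward to triangles of the required kind. Thus $\cE$ contains every object supported on $\Sigma$, and membership of $\cE$ depends only on the restriction to $\fB\setminus\Sigma$.

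Put $\theta(A)=E(A,\{-q\})$ and $\cC=\cC_{r-1}^{a-\psi(-q)}$. On $\fZ\setminus\G_+$, the object $\theta(A)$ is the pull-back of $A(-1)t^{-2q}$. Since $\fB\setminus\Sigma$ is a vector bundle over $[\G_-/\Gm]$, it remains to prove that $\pi^*\theta(At^k)\in\cE$ for all $A\in\cD(\G_-)$ and $k\in\Z$.

We use descending induction on $k$. The claim is clear when $At^k\in\cC$, and in particular for $k\gg0$. The weight $k$ part of $\cC$ is generated by an exceptional collection, so we may assume that $\RHom(\cC,At^k)=0$. Away from $\G_+$ we have $\theta(At^k)\cL\simeq\theta(A(1)t^{k+1})$. By \eqref{eq:div} and induction, it is therefore enough to show that $i_*\theta(At^k)\in\cE$.

For $A'\in\cC$, Lemma \ref{lem:gen}(1) gives
\[
\RHom_{\fZ\setminus\G_+}(\theta(A'),\theta(At^k))=\bigoplus_{l\ge0}\RHom(A'\otimes\Sym^l(\cQ t^2),At^k)=0 .
\]
Extend $\theta(At^k)|_{\fZ\setminus\G_+}$ to an object $C\in\cD(\fZ)$ with sufficiently low weights on $\G_+$. By Lemma \ref{lem:gen}(2), the category $\cB^a$ is generated by $\theta(\cC)$ and $e_*\cC_r^a$. Hence Lemma \ref{lem:HL} gives $\RHom(\cB^a,C)=0$. So $i_*C$ lies in $\cE$, and it agrees with $i_*\theta(At^k)$ off $\Sigma$.
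\end{proof}

\subsection{Compatibility of the two structures}

\begin{prop}\label{prop:key}
Put $\cB=\cB^a$ and $\cB'=\cB\cL^{-1}$. The projection functors of both decompositions \eqref{eq:N} preserve $\cB$ and $\cB'$. Moreover,
\[
\cB'\cap\oN^+\subset\cB,\qquad \cB\cap\oN^-\subset\cB'.
\]
\end{prop}

\begin{proof}
\emph{Step 1: common generators.} Put $\psi'(x)=\psi(x+1)-1$ and $\varphi'(x)=\varphi(x+1)-1$. Then
\begin{equation}\label{eq:diff}
\psi-\psi'=\gamma\,h_{r/2},
\end{equation}
and on $[1-q,n-q]$ we have both $\varphi=\psi$ and $\varphi'=\psi'$. Consider the objects $E(P_\nu t^k,\beta)$ with $\nu\subset[1-r,r-1]$ and $\beta\subset[-q,q]$, and their levels
\[
\ell=\varphi(\nu)+\psi(\beta)+rk,\qquad \ell'=\varphi'(\nu)+\psi'(\beta)+rk .
\]
By Lemma \ref{lem:gen}(2), those with $\ell\ge a$ generate $\cB$. Twisting the generators with $\nu\subset[2-r,r]$ and $\beta\subset[1-q,q+1]$ by $\cL^{-1}$, we see that those with $\ell'\ge a$ generate $\cB'$.

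Call $\nu$ \emph{far} if it misses $[1-q,q]$. If $\nu$ is not far, then \eqref{eq:kos} expresses the generator through generators with smaller $|\nu|$, whose levels are no smaller. If $\nu$ is far, let $\hat\nu\subset[q+1,n-q]$ represent it modulo $n$, and put $\mu=\hat\nu\cup\beta$. Then \eqref{eq:diff} gives
\begin{equation}\label{eq:levels}
\ell-\ell'=\gamma\,h_{r/2}(\mu).
\end{equation}

\emph{Step 2: modified generators.} Put $K=[1,n]$, and for far $\nu$ define objects on $\Gr(|\nu|,V)$ by
\[
A^+_\nu=T^K_{\hat\nu\cap[r,\,n-q]}\wedge P_{\nu\cap[q+1,\,r-1]},\qquad
A^-_\nu=T^K_{\hat\nu\cap[q+1,\,r-1]}\wedge P_{\nu\cap[1-r,\,-q]} .
\]
Order $[1-r,r-1]$ by decreasing $\varphi$, or by decreasing $\varphi'$. These are nests starting at $1$ and at $0$ respectively, so $K$ is an opposite interval for both. By Lemmas \ref{lem:dual} and \ref{lem:nest}(3), the objects $A^\pm_\nu$ have leading term $\nu$ for both nests.

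Hence we may replace each far $P_\nu$ by either $A^+_\nu$ or $A^-_\nu$, with a sign depending arbitrarily on $(\nu,\beta,k)$. By Lemma \ref{lem:nest}(2) and induction on $|\nu|$, the resulting objects $E(A_\nu^\pm t^k,\beta)$ with $\ell\ge a$ generate $\cB$, and those with $\ell'\ge a$ generate $\cB'$.

\emph{Step 3: their position.} We claim that, for $\epsilon=\pm$ and $h=h_{\epsilon r/2}$,
\begin{equation}\label{eq:pos}
E(A_\nu^\epsilon,\beta)\in\cH_{\epsilon r/2}^{\ge h(\mu)}.
\end{equation}
Note that $h(x)=\epsilon\sin(\pi x/r)$. Put
\[
I_+=[1-q,n-q],\quad I'_+=[q+1,q+n],\qquad I_-=[q+1-n,q],\quad I'_-=[1-q,n-q].
\]
Let $g$ be the $n$-periodic function with $g(y)=\min\{h(y-1),h(y)\}$ for $y\in I_\epsilon$. On $I_\epsilon$, it equals $h(y-1)$ and increases for $y<\min I'_\epsilon$, while it equals $h(y)$ and decreases for $y\ge\min I'_\epsilon$. So $g=h$ on $I'_\epsilon$, and in particular $g(\nu)=h(\hat\nu)$. Moreover, ordering $I_\epsilon$ by decreasing $g$ gives a nest with opposite interval $I'_\epsilon$.

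We have $g\ge0$ on $I'_\epsilon\setminus K$, and $g\le0$ on the index set of $T^K$ in $A_\nu^\epsilon$. Break a possible tie in favour of $I'_\epsilon\setminus K$. The index set of the second factor of $A_\nu^\epsilon$ lies in $I_\epsilon$. So Lemmas \ref{lem:dual} and \ref{lem:nest}(3) show that $A^\epsilon_\nu$ is generated by the $P_\kappa$ with $\kappa\subset I_\epsilon$ and $g(\kappa)\ge h(\hat\nu)$.

The terms of the Koszul resolution of $e_*P_\kappa$ are obtained, up to powers of $t$, by lowering some elements of $\kappa$ by one. The resulting sets lie in $[\epsilon\frac r2-r,\epsilon\frac r2+r]$ and have $h\ge g(\kappa)$. This interval also contains $\beta$, so \eqref{eq:pos} follows.

\emph{Step 4: conclusion.} Choose $\epsilon$ to be the sign of $h_{r/2}(\mu)$. When this number vanishes, choose $+$ for the first decomposition in \eqref{eq:N} and $-$ for the second. By \eqref{eq:pos}, every generator then lies in one of the two components. So the projections preserve $\cB$ and $\cB'$.

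It also follows that $\cB'\cap\oN^+$ is generated by modified generators with $\ell'\ge a$ and $h_{r/2}(\mu)\ge0$. These have $\ell\ge a$ by \eqref{eq:levels}, so they lie in $\cB$. The other inclusion follows in the same way.
\end{proof}

\subsection{Subcategories equivalent to $\cD(X_-)$}
Define
\[
\cA=\oN^+\cap\oN^-\cL={}^\perp\cP(-r,0)\cap\cP(1,r+1)^\perp,\qquad
\cM=\{G\in\cD(\fB):i^*G\in\cA\}.
\]
Note that $\cP[0,1]\subset\cA$. Put $\cM^a=\cM\cap\tB^a$.

\begin{prop}\label{prop:pr}
There is an exact functor $\pr\colon\cD(\fB)\to\cM$ which is the identity on $\cM$, commutes with restriction to $\cY$, and sends $\tB^a$ into $\cM^a$.
\end{prop}

\begin{proof}
Let $F\in\cD(\fZ)$. Apply the second decomposition in \eqref{eq:N} twisted by $\cL$, and then the first. This gives triangles
\[
F_R\to F\to F_1,\qquad F_A\to F_1\to F_L,
\]
with $F_R\in\cP(1,r+1)$, $F_1\in\cP(1,r+1)^\perp$, $F_A\in\oN^+$ and $F_L\in\cP(-r,0)$. By Serre duality, $F_1$ is left orthogonal to $\cP(-r,1-r)$. So is $F_A$, and hence so is $F_L$. Thus $F_L\in\cP[1-r,0)$, which is right orthogonal to $\cP(1,r+1)$. It follows that $F_A\in\cA$.

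By \eqref{eq:div} and Proposition \ref{prop:slice}, the three subcategories in
\begin{equation}\label{eq:sodB}
\bigl\langle\thick i_*\cP[1-r,0),\ \cM,\ \thick i_*\cP(0,r)\bigr\rangle
\end{equation}
are semiorthogonal. Modulo the two outer ones, \eqref{eq:div} lets us replace $\pi^*F_R$ by $\pi^*(F_R\cL^{-1})$, and $\pi^*F_L$ by $\pi^*(F_L\cL)$. Decompose $F_R\cL^{-1}\in\cP(0,r)$ and $F_L\cL\in\cP[2-r,1)$ again, and repeat. Each round moves the angles one unit towards $[0,1]$, so after finitely many rounds only objects of $\pi^*\cA$ remain. Hence \eqref{eq:sodB} is a decomposition of $\cD(\fB)$. Let $\pr$ be the projection to its middle component.

If $F\in\cB^a$, then Proposition \ref{prop:key} shows that $F_R$, $F_A$, $F_L$, $F_R\cL^{-1}$ and $F_L\cL$ all lie in $\cB^a$. So $\pr(\pi^*F)$ is generated by $\pi^*(\cA\cap\cB^a)$.
\end{proof}

\begin{defi}
Let $\cG^a$ consist of the $G\in\cM^a$ such that restriction $\RHom_\fB(B,G)\to\RHom_{X_-}(B,G)$ is an isomorphism for all $B\in\cM^a$. Let $\cM^\circ\subset\cM$ consist of the $G$ with $i^*G\in\cP[0,1)$.
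\end{defi}

\begin{thm}\label{thm:G}
Restriction $\cG^a\to\cD(X_-)$ is an equivalence, and $\cG^a\subset\cM^\circ$.
\end{thm}

\begin{proof}
Full faithfulness holds by definition. Let $F\in\cD(X_-)$. Extend it to $\fB$ with sufficiently low weights, and apply Proposition \ref{prop:approx}. By Lemma \ref{lem:HL}, this gives $\widetilde G\in\tB^a$ which restricts to $F$ and satisfies $\RHom(B,\widetilde G)\simeq\RHom_{X_-}(B,F)$ for all $B\in\tB^a$.

The object $G'=\pr\widetilde G$ lies in $\cM^a$ and also restricts to $F$. Let $u\colon G'\to\widetilde G$ be the morphism restricting to the identity, and put $\varepsilon=\pr(u)\colon G'\to G'$. For a morphism $f\colon B\to G'$ in $\cM^a$, the composite $\varepsilon f=\pr(uf)$ has the same restriction to $X_-$ as $f$, and is determined by that restriction. So $\varepsilon$ is idempotent. Every morphism $B|_{X_-}\to F$ lifts to $\widetilde G$, and then to $G'$ by applying $\pr$. Hence the image of $\varepsilon$ lies in $\cG^a$ and restricts to $F$.

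For the second claim, let $G\in\cG^a$ and put $F=(i^*G)\cL^{-1}$. Decompose it as $N\to F\to F'$, with $N\in\oN^+$ and $F'\in\cP(-r,0)$. Proposition \ref{prop:key} gives $N,N\cL\in\cB^a$.

Both $F$ and $F'$ are right orthogonal to $\cP(0,r)$ and left orthogonal to $\cP(-r-1,-r]$. So $N$ is right orthogonal to $\cP(0,r)$ and left orthogonal to $\cP(-r-1,0)$. By Serre duality it is also right orthogonal to $\cP(r-1,2r)$. Therefore $N,N\cL\in\cA$, and $i_*N\in\cM^a$ by \eqref{eq:div}. Since $i_*N$ vanishes on $X_-$,
\[
0=\RHom(i_*N,G)[1]=\RHom(N,F)=\RHom(N,N).
\]
So $N=0$, and $i^*G\in\cP(1-r,1)\cap\cA=\cP[0,1)$.
\end{proof}

\begin{lem}\label{lem:line}
Let $\lambda=[q+1-r,q]$ and $a=\psi(\lambda)$. Then $\cG^a$ contains the line bundle $\pi^*P_\lambda=\pi^*\cO(q+1-r)$.
\end{lem}

\begin{proof}
Put $\delta=r-2q\in\{0,1\}$. The definitions give $P_\lambda\in\cB^a$ and $P_\lambda\in\cP(\frac{1-\delta}2)$, so $\pi^*P_\lambda\in\cM^a$. The weights of $P_\lambda$ are $0$ on $\G_+$ and $2(1-\delta-q)$ on $\G_-$.

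We have $\psi(q)-\psi(1-q)=2q-1$ and $\psi(q+1)-\psi(q)=1-n$. Hence $\varphi\ge\psi(1-q)$ on $[1-q,q]$, and $\varphi\le\psi(1-q)$ on the other residues. The maximum of $\varphi$ on $(r-1)$-element subsets of $\Z/n$ is therefore attained at $[q+2-r,q]$, and equals
\[
a-\psi(q+1-r)=a-\psi(-q)-2r(1-\delta).
\]
On $r$-element subsets, the maximum is at most this number plus $\psi(1-q)$, that is, at most $a+2r\delta$.

By Lemma \ref{lem:gen}(3), the weights of $\cB^a$ on $\G_+$ are thus at least $-2$. A generator $E(P_\nu t^k,\{-q\})$ has $k\ge2(1-\delta)$, and its weight on $\G_-$ is $k-2q\ge2(1-\delta-q)$. Now apply Lemmas \ref{lem:gen}(2) and \ref{lem:HL}.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Passing to $X_+$ and to $\cX$}
The next statement is a version of Yeung's duality \cite{Yeu1} for the category $\cM^\circ$.

\begin{prop}\label{prop:duality}
Let $G,G'\in\cM^\circ$. If $\RHom_\fB(G',G)\to\RHom_{X_-}(G',G)$ is an isomorphism, then so is $\RHom_\fB(G,G')\to\RHom_{X_+}(G,G')$.
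\end{prop}

\begin{proof}
For $H\in\cD(\fB)$, the open inclusions $X_+\subset\cY\subset\fB$ give connecting maps
\[
\partial_H\colon H^k_{\G_-}(X_-,H)\to H^{k+1}_\fZ(\fB,H),
\]
which are natural in $H$. They are all isomorphisms exactly when $R\Gamma(\fB,H)\to R\Gamma(X_+,H)$ is one. This holds for $H=\cO$, where both sides equal $R$. Put $d=r^2$, and use $\partial_\cO$ to identify $J=H^d_{\G_-}(X_-,\cO)$ with $H^{d+1}_\fZ(\fB,\cO)$.

Apply local duality to $X_-\to\Spec R$. Apply it also to the contraction of $\Tot(\cL^{-1})$ onto the cone over $\Gr(r,\widehat V)$, and take weight zero. It says that functoriality in $H$ induces isomorphisms
\begin{align*}
H^k_{\G_-}(X_-,H)&\simeq\Hom_R\bigl(\Ext^{d-k}_{X_-}(H,\cO),J\bigr),\\
H^{k+1}_\fZ(\fB,H\otimes\omega)&\simeq\Hom_R\bigl(\Ext_\fB^{d-k}(H,\cO),H^{d+1}_\fZ(\fB,\omega)\bigr).
\end{align*}

Now take $H=G^\vee\otimes G'$. By Proposition \ref{prop:slice}, $R\Gamma(\fZ,(i^*H)\cL^{-l})=0$ for $1\le l\le2r-1$, and the same holds for $\cO$ in place of $H$. So the map $\cO\to\omega=\cO((2r-1)\fZ)$ lets us replace $\omega$ by $\cO$ on both sides of the second line. By naturality, $\partial_H$ is then obtained by applying $\Hom_R(-,J)$ to the restriction map $\Ext^{d-k}_\fB(G',G)\to\Ext^{d-k}_{X_-}(G',G)$.
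\end{proof}

The bundles $P_\mu$ are defined on $\fH$ and on $\cX$ by using $S$ in place of $\cU$. Let $\cK\subset\cD(\fH)$ be generated by the $P_\mu t^k$ with $\mu\subset[1-r,r]$ and $k\in\Z$. For two such generators and $l\ge0$, the complex $\RHom(P_\nu t^{k'},P_\mu t^k\cL^l)$ is the same on $\fH$ and on $\fZ$. Indeed, there is no higher cohomology by Lemma \ref{lem:ext}, and $\fH\setminus\fZ$ has codimension at least two. So the restrictions $\cK\to\cD(\fZ)$ and $\thick(\pi^*\cK)\to\cD(\fB)$ are equivalences. Inverting the second and restricting from $\widetilde\cX$ to $\cX$ defines a functor
\[
\Lambda\colon\cD(\fB)\to\cD(\cX).
\]
It commutes with restriction to $\cY$, and turns twisting by $t$ into twisting by $\det S^\vee$.

\begin{prop}\label{prop:lift}
The functor $\Lambda$ is fully faithful on $\cM^\circ$.
\end{prop}

\begin{proof}
Filter the local cohomology along the divisor $\fH\subset\widetilde\cX$ by the order of the pole. It is then enough to prove that
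\begin{equation}\label{eq:back}
\RHom_\fH(F,F'\cL^{-l})=0\qquad(l\ge1)
\end{equation}
for $F,F'\in\cP[0,1)$, regarded as objects of $\cK$. The functions on $\Hom(S,\widehat V)$ form a polynomial representation of $\GL(S)$. Hence $\RHom_\fH(P_\nu,P_\mu t^k)\ne0$ implies $\nu_a\le\mu_a$ for all $a$.

Suppose first that $l\ge r$. Both objects lie in $\cH_{1/2}^{>0}$. If $x,x'\in[1-r,r]$ and $x\le x'-r$, then $h_{1/2}(x)+h_{1/2}(x')\le0$. So two subsets $\nu,\mu\subset[1-r,r]$ with positive $h_{1/2}$ cannot satisfy $\nu_a\le\mu_a-l$ for all $a$. This gives \eqref{eq:back}.

Now suppose that $1\le l<r$. Then $F\in\oN^+$ and $(F'\cL^{-l})|_\fZ\in\cN^-$. By Lemma \ref{lem:quadrant}, we may replace $F$ by a generator $F^0_\mu=T_\alpha^{[1,2r]}\wedge P_\beta$ of $\oN^+$. The set $\alpha-2r$ lies in $[1-r,0]$. So Lemma \ref{lem:dual}, applied to the nest $0,-1,-2,\dots$, shows that $F^0_\mu$ is generated by twists of the $P_{\kappa\cup\beta}$ with $\kappa\subset[1-r,0]$. These bundles belong to $\cK$.

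If $\beta$ has an element greater than $r-l$, then all these bundles are left orthogonal to $\cK\cL^{-l}$. Otherwise they all lie in $\cK\cL^{-l}$. In that case \eqref{eq:back} can be computed on $\fZ$, where it follows from \eqref{eq:N}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\cW^a$ be the essential image of $\cG^a$ under $\Lambda$. Since $\cG^{a+r}=\cG^at$, we have $\cW^{a+r}=\cW^a\otimes\det S^\vee$. By Theorem \ref{thm:G} and Proposition \ref{prop:lift}, the functor $\iota_-^*\colon\cW^a\to\cD(X_-)$ is an equivalence. So $\cW^a$ is idempotent complete, and hence thick. By Proposition \ref{prop:duality}, the functor $\iota_+^*$ is fully faithful on $\cW^a$.

We next show that it is essentially surjective. The pull-back of Kapranov's collection is a tilting bundle on $X_+$. This follows from Lemma \ref{lem:ext}, since $P_\mu\otimes\Sym^l(\cU(2))$ is a sum of bundles $P_\kappa$ with $\kappa_r\ge\mu_r$. The variety $X_-$ is abstractly isomorphic to $X_+$, so it too has a tilting bundle. Transport this bundle through $\cW^a$ to $X_+$. The result has no self-extensions in nonzero degrees, and its endomorphism algebra has finite global dimension. On a projective crepant resolution of an affine variety, such an object generates the derived category \cite[Proposition 2.5]{DHKR}. Hence $\cW^a$ is a window.

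\smallskip
(1) By Lemma \ref{lem:line} and periodicity, some $\cW^a$ contains $\cO$. For $G\in\cW^a$, the natural $R$-linear maps $R\Gamma(\cX,G)\to R\Gamma(X_\pm,G)$ are then isomorphisms.

\smallskip
(2) We may work in $\mathcal T=\thick(\cG^a,\cG^b)\subset\cM^\circ$. Let $G\in\cG^a$, $G'\in\cG^b$ and $C\in\mathcal T$. Since $\cM^b\subset\cM^a$, the complexes $\RHom(C,G)$ and $\RHom(G',C)$ are unchanged by restriction to $X_-$. By Proposition \ref{prop:duality}, the complexes $\RHom(G,C)$ and $\RHom(C,G')$ are unchanged by restriction to $X_+$. Each of these four statements provides an adjoint to the inclusion of $\cG^a$ or $\cG^b$. Writing $\cS'$ for the kernel of $\iota_+^*$ on $\mathcal T$, we obtain
\[
\mathcal T=\langle\cS,\cG^b\rangle=\langle\cG^b,\cS'\rangle=\langle\cS',\cG^a\rangle=\langle\cG^a,\cS\rangle .
\]
For such a four-periodic sequence of decompositions, the projection $\cS\to\cG^b$ along $\cS'$ is spherical, and its twist is the composite of the mutations $\cG^b\to\cG^a\to\cG^b$ through $\cS$ and $\cS'$ \cite[Theorem 3.11]{HLSh}. Under $\cG^b\simeq\cD(X_+)$, these functors are $\iota_+^*$ and $\Phi_a^{-1}\Phi_b$.

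\smallskip
(3) The ring $\Q[t^{\pm1}]$ acts on $K_0(\fB)_\Q\simeq K_0(\fZ)_\Q$, which is free of rank $\binom{2r}r$. The $2r$ categories $\cP[k,k+1)$, for $0\le k<2r$, are semiorthogonal twists of one another, and each is a semiorthogonal component of $\cD(\fZ)$. So each has rank at most $\frac1{2r}\binom{2r}r$.

Let $M$ be the $\Q$-span of the classes of objects in $\cM^a\cap\cM^\circ$. It is a finitely generated torsion-free $\Q[t]$-module, and so $\dim M/tM\le\frac1{2r}\binom{2r}r$.

Let $C\in\cS$. It is supported over the vertex of $\Spec R$, so the Euler characteristic $\chi_\fB(-,C)$ is defined. It vanishes on $tM$, since $\RHom(\cM^{a+r},C)=0$. For $G\in\cG^a$, the number $\chi_{X_+}(G,C)=\chi_\fB(G,C)$ therefore depends only on the class of $G$ in $M/tM$. The Euler pairing between $K_0(X_+)$ and the Grothendieck group with supports in $\G_+$ is perfect, and the bound follows. \qed

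\section{Classification of magic windows}\label{sec:magic}

Let $\nabla$ be a collection of $r$-element subsets of $\Z$. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] the bundles $P_\mu$ with $\mu\in\nabla$ have no higher extensions between them on $X_+$ or on $X_-$, and their restrictions generate $\cD(\G_+)$.
\end{itemize}
The generators of a magic window satisfy $(*)$.

We encode $\mu$ by the word $y$ with $y_i=\mu_i+2i$, and write $y\in\nabla$ for $\mu\in\nabla$. Thus $y_{i+1}\le y_i+1$. Twisting by $\det S^\vee$ adds $1$ to every letter.

\subsection{Three constraints}

\begin{lem}\label{lem:P}
Let $y,y'\in\nabla$ with $y'_1>y_r$. Then $y'_{i+1}-y_i>2(y'_1-y_r)$ for some $i<r$. In particular, every $y\in\nabla$ has $y_1\le y_r$.
\end{lem}

\begin{proof}
Put $b=y_1'-y_r-1=\mu_1'-\mu_r-n\ge0$. By Pieri's rule, $P_\mu\otimes\Sym^b(\cU(2))$ contains $P_\kappa$ for $\kappa=(\mu_1+2b,\dots,\mu_{r-1}+2b,\mu_r+b)$. So $\Ext^{r-1}_{\G_+}(P_{\mu'},P_\kappa)$ is a summand of $\Ext^{r-1}_{X_+}(P_{\mu'},P_\mu)=0$. As $\mu'_1=\kappa_r+n$, Lemma \ref{lem:ext} gives $\mu'_{i+1}>\mu_i+2b$ for some $i<r$, which is the claim. The last assertion is the case $y'=y$.
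\end{proof}

\begin{lem}\label{lem:M}
If $y\in\nabla$ and $0<k<r$, then $y'=(y_{r-k+1},\dots,y_r,y_1,\dots,y_{r-k})\notin\nabla$.
\end{lem}

\begin{proof}
The set $\mu'$ is obtained from $\mu-2k$ by adding $2r$ to its lowest $k$ elements. By the proof of Lemma \ref{lem:ext}, the bundle $P_{\mu'}^\vee\otimes P_\mu(-2k)$ on $\Gr(r,\widehat V)$ contains $\mathbb S^\kappa\cU^\vee$ with $\kappa=((-k)^{r-k},(-k-r)^k)$. The cohomology of this summand is $(\det\widehat V)^k=t^{-2k}$, in degree $kr$. Putting $H=P_{\mu'}^\vee\otimes P_\mu$, we get
\[
H^{kr}(\cY,H)\supset H^{kr}(\fZ,H\cL^{-2k})\neq0 .
\]
Suppose that $y'\in\nabla$. Then $H^{kr}(X_+,H)=0$. Also $H^{kr}_{\G_-}(X_-,H)=0$, because it is dual to $H^{r^2-kr}(X_-,H^\vee)$. So $H^{kr}(\cY,H)=0$, a contradiction.
\end{proof}

The condition $y_1\le y_r$ means $\mu_1-\mu_r<n$. On the words which satisfy it, replacing $\mu_1$ by $\mu_1-n$ acts by the bijection
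\[
\varrho(y)=(y_2-2,\dots,y_r-2,\ y_1-1).
\]
The orbits of $\varrho$ correspond to the $r$-element subsets of $\Z/n$. The next proof uses evaluation at roots of unity, as in Polishchuk's work \cite{Pol}.

\begin{lem}\label{lem:orbit}
The set $\nabla$ contains exactly one word from each orbit of $\varrho$.
\end{lem}

\begin{proof}
By $(*)$ and Lemma \ref{lem:ext}, the $P_\mu$ with $\mu\in\nabla$ form a full strong exceptional collection on $\G_+$. So there are $\binom nr$ of them, and they span the $\GL(V)$-equivariant Grothendieck group over the representation ring.

Let $g\in\GL(V)$ have the $n$-th roots of unity as its eigenvalues. To $P_\mu$ attach the vector of traces of $g$ on its fibres at the $\binom nr$ fixed points. The entries of this vector are $\det(z_a^{\mu_b})/\prod_{a<b}(z_a-z_b)$, for distinct $n$-th roots of unity $z_1,\dots,z_r$. Up to sign, it depends only on $\mu$ modulo $n$. The vectors for $\mu\subset[0,n-1]$ are independent, since an exterior power of a Vandermonde matrix is invertible. So those for $\mu\in\nabla$ also form a basis, and the claim follows.
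\end{proof}

\subsection{Words that must occur}
Let $w_a$ be the word with $a$ zeros followed by $r-a$ ones.

\begin{lem}\label{lem:steps}
After a twist, there is $1\le c\le r-1$ such that the words of the form $w_a+s$ in $\nabla$ are exactly
\[
w_a\ \ (1\le a\le c),\qquad w_a-1\ \ (1\le a\le r-1),\qquad w_a-2\ \ (c\le a\le r-1).
\]
Every $y\in\nabla$ then satisfies the following.
\begin{enumerate}
\item[(a)] If $y_1\ge0$, then $y_{i+1}-(w_c)_i>2y_1$ for some $i<r$.
\item[(b)] If $y_r<0$, then $y_i-(w_c)_{i+1}<2y_r$ for some $i<r$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varrho(w_a)=w_{a-1}-2$ and $w_0=w_r+1$. So the words $w_a+s$ make up the orbits of the constant words. There are $n$ such orbits, because $\gcd(r,n)=1$. Constant words are excluded by Lemma \ref{lem:M}. Hence $\nabla$ contains exactly $n$ words $w_a+s$, all with $1\le a\le r-1$.

Suppose that $w_a+s$ and $w_{a'}+s'$ both occur, with $s'\ge s+2$. Lemma \ref{lem:P} then forces $s'=s+2$ and $a'\le a$. Since $n>2(r-1)$, exactly three values of $s$ occur, and we may take them to be $0,-1,-2$. Let $c$ be the largest $a$ occurring with $s=0$. Then all the words that occur are on the list, which has $c+(r-1)+(r-c)=n$ members.

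Finally, (a) and (b) are Lemma \ref{lem:P}, applied to $y$ together with $w_c-2$ and with $w_c$ respectively.
\end{proof}

\begin{lem}\label{lem:binary}
With this normalisation, let $v\in\{0,1\}^r$ have $v_1=0$ and $v_r=1$. Then $v-1\in\nabla$.
\end{lem}

\begin{proof}
Extend $v$ to all integers by $v_{i+r}=v_i+1$. Then $v_0=v_1=0$ and $v_{i+1}\le v_i+1$. By Lemma \ref{lem:orbit}, $\nabla$ contains $y=\varrho^j(v-1)$ for some $j$, and $y_i=v_{i+j}-2j-1$. The spread $\max y-\min y$ is at most $2$, and it is at most $1$ if $j=\pm1$. So for $j\ne0$ it is at most $|j|$.

If $j\ge1$, then $y_r=v_j-2j\le-j-1$. By (b) we have $\min y\le2y_r$, so the spread is at least $j+1$. If $j\le-1$, then $y_1=v_{1+j}-2j-1\ge|j|$. By (a) we have $\max y>2y_1$, so the spread is at least $|j|+1$. Hence $j=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:magic}}

\emph{The case $r\ge4$.} The words $(0,1,0,1,\dots,1)$ and $(0,1,\dots,1,0,1)$ both satisfy the hypothesis of Lemma \ref{lem:binary}. The second is obtained from the first by a cyclic rotation through two places. This contradicts Lemma \ref{lem:M}, so no $\nabla$ satisfies $(*)$.

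Now let $T$ be any vector bundle on $\cX$, with fibre $T_0$ at the origin. By reductivity, there is an equivariant map $\cO\otimes T_0\to T$ which is the identity at the origin. It is an isomorphism over a neighbourhood of the vertex of $\Spec R$. Condition $(*)$ can be checked over such a neighbourhood, since $f_\pm$ are isomorphisms away from the vertex. So $T$ cannot be tilting on both sides.

\smallskip
\emph{The case $r=3$.} Lemma \ref{lem:steps} accounts for five of the ten orbits. The other five consist of the translates of $l=(0,1,2)$, $(0,1,0)$ and $(1,0,1)$. Any five consecutive translates of $l$ represent them. Conditions (a) and (b) leave only the following candidates.
\[
\begin{array}{c|ccc}
 & l+s & (0,1,0)+s & (1,0,1)+s\\ \hline
c=1 & -4\le s\le0 & s=0 & s=-2\\
c=2 & -3\le s\le1 & s=0 & s=-2
\end{array}
\]
For $c=1$, the word $(1,0,1)-2$ is a rotation of $w_1-2\in\nabla$. For $c=2$, the word $(0,1,0)$ is a rotation of $w_2\in\nabla$. Lemma \ref{lem:M} excludes these. For each $c$, six candidates remain and they meet all five orbits, so there are at most two choices of $\nabla$.

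Thus there are at most four magic windows up to twist. The four magic windows of \cite[Theorem 6.4]{DHKR} are pairwise distinct up to twist, as one sees by counting the twists of each Schur functor among their generators. So there are exactly four.

\smallskip
\emph{The case $r=2$.} By Lemma \ref{lem:steps}, $\nabla$ consists of three consecutive powers of $\det S$. Their sum is tilting on $X_\pm\simeq T^*\mathbb P^2$, since it is the pull-back of a full exceptional collection and $H^{>0}(T^*\mathbb P^2,\cO(k))=0$ for $k\ge-2$. Its endomorphism algebra is the same on $\cX$ and on $X_\pm$, because the unstable loci have codimension at least two. So it generates a window. \qed

\end{document}
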